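\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Nowhere-zero 6-flows in cyclically 4-edge-connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that a signed graph with a nowhere-zero integer flow has a nowhere-zero 6-flow. The best bound known is 8, even for 3-edge-connected graphs. We prove the conjecture for signed graphs in which no edge-cut of size at most three separates two negative cycles. These include all cyclically 4-edge-connected signed graphs, for which the bound 6 is best possible.
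\end{abstract}

\section{Introduction}

Tutte \cite{Tutte54} introduced nowhere-zero flows as a dual to the colouring of plane graphs, and conjectured that every bridgeless graph has a nowhere-zero 5-flow. Seymour \cite{Seymour} proved this with 6 in place of 5. On a non-orientable surface the same duality leads to flows in signed graphs, where the central problem is the following \cite{Bouchet}.

\begin{conjecture}[Bouchet]\label{conj}
If a signed graph is flow-admissible, then it has a nowhere-zero 6-flow.
\end{conjecture}

Bouchet obtained the bound 216, and found a signed Petersen graph for which 6 is needed. The general bound has since been lowered to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ}, and to 9 by Han, Li, Luo and Zhou \cite{HLLZ}. DeVos, Nurse and \v S\'amal proved the bound 8, first for cyclically 5-edge-connected cubic graphs \cite{DNS1} and then for 3-edge-connected graphs \cite{DNS}. Echeverr\'ia and Henderschedt \cite{EH} recently removed the connectivity assumption from that theorem.

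The conjecture itself is known for 4-edge-connected graphs (Raspaud and Zhu \cite{RZ}), for graphs without two edge-disjoint negative cycles (Lu, Luo and Zhang \cite{LLZ}), and for cyclically 5-edge-connected cubic graphs (Nurse \cite{Nurse}), among other classes. Nurse's theorem is the closest to ours, and she suggested that its connectivity assumption could be weakened. We prove the following.

\begin{theorem}\label{main}
Let $G$ be a flow-admissible signed graph, and suppose that
\begin{enumerate}[(a)]
\item no edge-cut of size at most three separates two negative cycles of $G$, or
\item $G$ is 3-edge-connected and does not have six edge-disjoint negative cycles.
\end{enumerate}
Then $G$ has a nowhere-zero 6-flow.
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds for cyclically 4-edge-connected signed graphs.
\end{corollary}

There is no restriction on the degrees, and Bouchet's example shows that 6 cannot be lowered. Nearly all of the work is in part (a). Theorem \ref{main} replaces the 8 of \cite{DNS} by 6 unless the graph has both six edge-disjoint negative cycles and a 3-edge-cut separating two negative cycles. We do not settle that remaining case.

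\medskip

Graphs are finite and may have loops and parallel edges. In a \emph{signed graph} each edge is \emph{positive} or \emph{negative}. A path or cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A signed graph is \emph{balanced} if it has no negative cycle, and a set of vertices is balanced if the subgraph it induces is. We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. The cut $\delta(X)$ \emph{separates two negative cycles} if $X$ and its complement are both unbalanced. A \emph{theta} consists of three internally disjoint paths with the same two ends. Note that a 2-connected unbalanced graph is either a cycle or contains an unbalanced theta.

An \emph{orientation} directs each end of each edge towards or away from its vertex, so that an edge is positive precisely when exactly one of its ends is directed away. Given a function $\phi$ from the edges to an abelian group, the \emph{outflow} at an end of $e$ is $\phi(e)$ if that end is directed away from its vertex, and $-\phi(e)$ otherwise. We call $\phi$ a \emph{flow} if the outflows at each vertex sum to zero. A \emph{nowhere-zero $k$-flow} is an integer flow with $0<|\phi(e)|<k$ for all $e$, and a signed graph is \emph{flow-admissible} if it has one for some $k$. \emph{Switching} at a vertex reverses all edge-ends there and changes the signs of the edges accordingly. It preserves flows and the signs of cycles. By \cite{Bouchet}, a 2-edge-connected unbalanced graph is flow-admissible exactly when it remains unbalanced after the deletion of any one edge.

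Our proof goes through nowhere-zero $\Z_6$-flows. In such a flow an edge is \emph{odd} or \emph{even} according to its value, and its \emph{residue} is its value modulo 3. So the flow is specified by a set of odd edges having even degree at each vertex, together with a $\Z_3$-flow of residues that is nonzero on the even edges. The \emph{parity} of the flow is the number of negative odd edges modulo 2; it is unchanged by switching. An edge is \emph{light} if its value is $\pm1$, that is, if it is odd and has nonzero residue. A set of edges is light if all of its members are.

Nurse \cite{Nurse} used a perfect matching to turn a $\Z_6$-flow of even parity into a 6-flow. We will see that in a cyclically 4-edge-connected cubic graph this can fail only if there are six disjoint unbalanced sets with light 4-edge-cuts. Our main task is to run Seymour's construction so that this does not happen.

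\medskip

The paper is organized as follows. Section \ref{s:reduce} reduces Theorem \ref{main} to cubic graphs. In Section \ref{s:route} we show how to route a cycle through a 4-edge-cut, and in Section \ref{s:clean} we use these routes to keep 4-edge-cuts from being light. In Section \ref{s:parity} we prescribe the parity, at the cost of a few light cuts. Section \ref{s:lift} contains the matching argument, and Section \ref{s:proof} completes the proof.

\section{Reducing to cubic graphs}\label{s:reduce}

We need the following form of Seymour's theorem.

\begin{lemma}[{\cite[Lemma 7]{DNS}}]\label{prescribe}
Let $v$ be a vertex of degree three in a 2-edge-connected unsigned graph. Every assignment of values from $\{\pm1,\dots,\pm5\}$ to the edges at $v$ with total outflow zero at $v$ extends to a nowhere-zero 6-flow.
\end{lemma}

The same holds when $v$ has degree two. To see this, replace $v$ by two vertices of degree three joined by two parallel edges, and apply the lemma at one of them.

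\begin{lemma}\label{cubic}
If Theorem \ref{main} is false, then it has a 3-edge-connected cubic counterexample $G$ which satisfies either (b) or
\begin{equation}\label{c4}
d(X)\ge4\quad\text{whenever }2\le |X|\le |V(G)|-2.
\end{equation}
\end{lemma}

\begin{proof}
Take a counterexample $G$ with $|V(G)|+|E(G)|$ minimum. It is connected, it has no positive loop, and by Seymour's theorem it is unbalanced.

Suppose that $G$ satisfies (a). A bridge would have a balanced side and so would be zero in every flow. Thus $G$ is 2-edge-connected. Suppose $X$ is balanced, $|X|\ge2$ and $d(X)\le3$. Then $G[X]$ is connected, and we may assume its edges are positive. Contracting them gives a smaller flow-admissible graph satisfying (a). A nowhere-zero 6-flow of that graph extends to $G$, by Lemma \ref{prescribe} applied to the unsigned graph obtained by identifying all vertices outside $X$. So there is no such $X$. There is also no vertex of degree two, as it could be suppressed. Hence every edge-cut of size at most three consists of the edges at a vertex of degree three.

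In both cases, then, $G$ is 3-edge-connected. For each vertex $v$ of degree $k\ge4$, form a graph $\Gamma_v$ from an all-positive prism $C_{2k}\mathbin{\square}K_2$ by subdividing $k$ pairwise nonadjacent edges. Replace $v$ by $\Gamma_v$, attaching the $k$ edge-ends at $v$ to the $k$ subdividing vertices. Call the resulting cubic graph $G'$.

Consider a cut of $G'$ of size at most three that splits some $\Gamma_v$. It has at least two edges in $\Gamma_v$, so it splits no other $\Gamma_u$. One of the two parts of $\Gamma_v$, say $Y$, is a single vertex or a pair of adjacent vertices, and contains at most one subdividing vertex. Moving $Y$ to the other side makes the cut smaller. As $G$ is 3-edge-connected, one side is then empty. So the original cut was $\delta(Y)$, and $Y$ is a single vertex.

It follows that $G'$ is 3-edge-connected, and that it satisfies \eqref{c4} if $G$ satisfies (a). If $G$ satisfies (b) then so does $G'$, because each negative cycle of $G'$ contracts to a closed trail containing a negative cycle of $G$. Deleting one edge leaves $G'$ unbalanced, since this is true of $G$ and each $\Gamma_v$ is 2-edge-connected. So $G'$ is flow-admissible. Finally, a nowhere-zero 6-flow of $G'$ would restrict to one of $G$.
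\end{proof}

\section{Routing a cycle through 4-edge-cuts}\label{s:route}

We will work with induced subgraphs of a cubic graph satisfying \eqref{c4}, and it is convenient to keep the edges that leave them.

\begin{definition}
Let $K$ be a loopless signed graph of maximum degree at most three, and attach $3-\deg(v)$ unsigned \emph{half-edges} to each vertex $v$. Include the half-edges at vertices of $X$ in $\delta(X)$. We call $K$ a \emph{network} if $d(X)\ge4$ for every $X\subseteq V(K)$ with $|X|\ge2$. A \emph{cell} is a set $X$ with $|X|\ge3$ and $d(X)=4$.
\end{definition}

Every $X\subseteq V(K)$ induces a network whose half-edges are the members of $\delta(X)$, and we denote this network by $X$ as well.

\begin{observation}\label{cells}
The following hold in every network.
\begin{enumerate}[(i)]
\item A cell $X$ is 2-connected. In particular the members of $\delta(X)$ have distinct ends in $X$.
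\item If $d(X)=4$, then no vertex outside $X$ is incident with two edges of $\delta(X)$.
\item The union of two intersecting cells is a cell.
\end{enumerate}
\end{observation}

\begin{proof}
If a cell splits into $X_1,X_2$ with at most one edge between them, then $d(X_1)+d(X_2)\le6$ and both parts are single vertices, which is impossible. This gives (i). In (ii), adding such a vertex to $X$ would leave at most three edges in the cut. By (i), intersecting cells $X,Y$ share an edge. So $d(X\cap Y)\ge4$, and (iii) follows from the submodularity of $d$.
\end{proof}

\begin{definition}
A \emph{channel} is a set $W$ with $d(W)=4$, together with two members of $\delta(W)$, called \emph{inlets}, that have distinct ends in $W$. The other two members are the \emph{outlets}. An \emph{initial part} of $W$ is a set $Y\subseteq W$ with $d(Y)=4$ such that $\delta(Y)$ contains both inlets. The other two members of $\delta(Y)$ form the \emph{section} at $Y$. This section of $W$ is \emph{inner} if $Y\ne W$.
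\end{definition}

A channel is a cell or a pair of adjacent vertices, so its outlets have distinct ends too. A ladder, with the inlets at one end and the outlets at the other, is the example to keep in mind.

\begin{lemma}\label{channels}
Let $W$ be a channel.
\begin{enumerate}[(i)]
\item The initial parts of $W$ form a chain under inclusion. If $L\neq W$ is the least of them, then $W\setminus L$ is a channel whose inlets form the section at $L$, and whose sections are the remaining sections of $W$.
\item Let $X$ be a cell that meets $W$ and does not contain both ends of an inlet. Then $X\subseteq W$, or $W\subseteq X$, or $\delta(X)$ contains an inner section of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\ne W$ be an initial part. If its section contained an outlet, then $d(W\setminus Y)\le2$. So both edges of the section go to $W\setminus Y$, and their ends there are distinct by Observation \ref{cells}(ii). Thus $W\setminus Y$ is a channel. Two initial parts share at least two vertices, so by submodularity their intersection is an initial part. Hence there is a least one, $L$. Applying the first argument within any larger initial part $Y$ shows that $Y\setminus L$ is an initial part of $W\setminus L$. Now (i) follows by induction.

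For (ii), suppose neither of $X,W$ contains the other. Since $X$ is 2-connected, both outlets join $X\cap W$ to $X\setminus W$. So $|X\setminus W|\ge2$ and $d(X\setminus W)\ge4$. Let $s$ be the number of edges between $X\cap W$ and $W\setminus X$, and let $j$ be the number of inlets with an end in $X\cap W$. Then
\[
4=d(X)\ge 2+s+j\qquad\text{and}\qquad 3\le d(W\setminus X)=s+2-j.
\]
Therefore $j=0$. So $W\setminus X$ has at least two vertices, which forces $s=2$. Thus $W\setminus X$ is an initial part whose section lies in $\delta(X)$.
\end{proof}

If $T$ is a pair of half-edges at distinct vertices of a network $K$, let $K^T$ be the graph obtained by joining both to a new vertex $t$. We also allow $T=\emptyset$, and then $K^T=K$. The members of $T$ are \emph{terminals}, and all other half-edges are \emph{free}. Free half-edges are ignored when we speak of connectivity.

The next two lemmas find cycles after some disjoint cells have been contracted. Both use the fact that, in a 2-edge-connected graph obtained in this way, a cut vertex must be a contracted cell with two edges on each side.

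\begin{lemma}\label{usable}
Let $K$ be a network with at least two vertices such that $K^T$ is 2-edge-connected. Obtain $J$ from $K^T$ by contracting some disjoint cells, none having a free half-edge. Then some cycle of $J$ contains two vertices with free half-edges.
\end{lemma}

\begin{proof}
No vertex has two free half-edges, and $K$ has at least two in total. So we may assume that $J$ has a cut vertex. Choose a leaf-block that does not contain $t$, let $Y$ be its cut vertex, and let $Z\subseteq V(K)$ correspond to the rest of the block. Then $\delta(Z)$ consists of two edges to $Y$ and some free half-edges. By Observation \ref{cells}(ii) we have $|Z|\ge2$, so there are at least two free half-edges. Their ends lie on a common cycle of the block.
\end{proof}

\begin{lemma}\label{reach}
Let $S$ be a channel with inlets $T$. Obtain $J$ from $S^T$ by contracting a family $\cS$ of disjoint cells, and let $u\ne t$ be a vertex of $J$. Then either a cycle of $J$ contains $t$ and $u$, or some initial part of $S$ contains a member of $\cS$ and avoids $u$.
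\end{lemma}

\begin{proof}
The graph $J$ is 2-edge-connected. If there is no such cycle, then some $Y\in\cS$ separates $t$ from $u$. Let $Z\subseteq S$ correspond to the component of $J-Y$ containing $u$. Then $\delta(Z)$ consists of two edges to $Y$ and some outlets. Again $|Z|\ge2$, so both outlets occur, and $S\setminus Z$ is the required initial part.
\end{proof}

Suppose an odd cycle is to pass through a cell. If it also passes through the end of a third edge of the cut, then that edge will be even and the cut will not be light. The following lemma arranges this for all cells at once, except for some whose cuts contain sections of channels left behind by the path.

\begin{lemma}\label{route}
Let $S$ be a channel with inlets $e_1,e_2$ and least initial part $L$. There exist a path $P$ in $L$ joining the ends of $e_1$ and $e_2$, a family $\W$ of disjoint channels in $S\setminus V(P)$, and for each $W\in\W$ a \emph{key} $z(W)$ in $P^+:=E(P)\cup\{e_1,e_2\}$, with the following properties.
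\begin{enumerate}[(i)]
\item Each inlet of a member of $\W$ has both ends in $S$. Either it has an end on $P$, or for some $Z\subseteq S\setminus V(P)$ it is the only member of $\delta(Z)$ without an end on $P$.
\item Let $X\subseteq S$ be a cell that meets $P$. Either some member of $\delta(X)\setminus P^+$ has an end on $P$, or there is $W\in\W$ such that $X\cap W$ is an initial part of $W$ and $\delta(X)$ contains both $z(W)$ and the section at $X\cap W$.
\item Some member of the section at $L$ has an end on $P$. If $L\ne S$, then the channel $S\setminus L$ belongs to $\W$ and has key $e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $|S|=2$, let $P$ be the edge of $S$ and let $\W=\emptyset$.

Suppose $L\ne S$. Apply the lemma to $L$, and add $S\setminus L$ to the resulting family with key $e_1$. One inlet of this channel has an end on $P$. If the other does not, then it satisfies (i) with $Z=L\setminus V(P)$. Let $X\subseteq S$ be a cell that meets $P$ and is not contained in $L$. The channel $L$ has no inner section, so $L\subsetneq X$ by Lemma \ref{channels}(ii). Thus $X$ is an initial part of $S$, and (ii) holds with $W=S\setminus L$.

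Now suppose $L=S$ and $|S|\ge3$. Let $v$ be the end of an outlet. The maximal cells in $S\setminus\{v\}$ are disjoint by Observation \ref{cells}(iii); contract them. Since $S$ is its only initial part, Lemma \ref{reach} gives a cycle through $t$ and $v$. Regard each contracted cell on this cycle as a channel whose inlets are its two edges on the cycle, and apply induction to it. Inserting the resulting paths and deleting $t$ gives $P$. Let $\W$ be the union of the resulting families. Properties (i) and (iii) hold. A cell containing $v$ satisfies (ii) because of the outlet at $v$. Any other cell meeting $P$ lies in a contracted cell on the cycle, and satisfies (ii) by induction.
\end{proof}

\section{Avoiding light cuts}\label{s:clean}

In this section and the next, a \emph{flow} in a network means a nowhere-zero $\Z_6$-flow in which the half-edges also carry values. Following \cite{DLLLZZ}, we call it a \emph{watering} if every half-edge is even. We begin with three standard ways to build flows; compare \cite{Seymour,DLLLZZ,DNS}.

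\begin{observation}\label{build}
Let $K$ be a network.
\begin{enumerate}[(i)]
\item Suppose $K$ is split into two parts joined by at most one edge. Flows in the two parts in which this edge is even can be combined, after possibly negating the second. Every cell of $K$ lies in one of the parts.
\item Consider a path with one further edge or half-edge at each end, all to be odd. Give the third edge at each vertex of the path a nonzero residue. Then any residue at one end extends uniquely along the path. If two of these third edges are half-edges whose nonzero residues we may choose, then the residues at both ends can be prescribed.
\item Call a cycle $C$ \emph{removable} if it is negative or has two vertices with half-edges. Then every watering of $K-V(C)$ extends to a watering of $K$ whose new odd edges are those of $C$.
\end{enumerate}
\end{observation}

\begin{proof}
The two nonzero even values are negatives of each other, which gives (i). For (ii), note that every element of $\Z_3$ has the form $\pm1\pm1$. For (iii), give all unassigned edges and half-edges outside $E(C)$ nonzero residues. If $C$ has two half-edges, give one edge of $C$ residue 0 and use (ii). If $C$ is negative, then a residue $x$ on one edge returns as $c-x$ after passing around $C$, for a constant $c$, and we can solve $x=c-x$ in $\Z_3$.
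\end{proof}

A \emph{marked network} is a triple $(K,T,\W)$, where $T$ is a set of terminals as above and $\W$ is a family of disjoint channels, each inlet of which is a free half-edge or a bridge of $K^T$. A flow is \emph{clean} if no cell $X$ has $\delta(X)$ light and no member of $\W$ has a light section. It is \emph{almost clean} if the same holds except that, for at most one \emph{exceptional} member of $\W$, the pair of outlets may be light.

Part (1) of the next lemma is our goal. Part (2) lets us treat a channel as a single vertex in the induction.

\begin{lemma}\label{clean}
Let $(K,T,\W)$ be a marked network.
\begin{enumerate}[(1)]
\item If $T=\emptyset$, then there is a clean watering.
\item If $T=\{e,e'\}$, then there is a set $F$ for which one of the following holds.
\begin{enumerate}[(A)]
\item $F$ contains no half-edge, and for all nonzero $x,y\in\Z_3$ there is a clean flow with set of odd edges $F$ and with residues $x,y$ on $e,e'$.
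\item The half-edges in $F$ are $e$ and $e'$, and for all $x,y\in\Z_3$ there is an almost clean flow with set of odd edges $F$ and with residues $x,y$ on $e,e'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$, treating the case $\W=\emptyset$ first among networks of a given size. A network with at most one vertex has a watering, and there is nothing else to prove for it.

In every flow below, the odd edges form disjoint cycles of $K^T$. So the inlets of each $W\in\W$ are even. Also, no cell contains both ends of such an inlet. Lemma \ref{channels}(ii) therefore gives the following.
\begin{itemize}
\item[$(*)$] If a cell $X$ meets $W\in\W$, then either $X\subseteq W$, or $\delta(X)$ contains an inlet or an inner section of $W$.
\end{itemize}
Thus no cell meeting $W$ has a light cut, provided that the restriction of the flow to $W$ is almost clean with respect to $\{W\}$. We consider four cases, assuming in each that the earlier ones do not apply.

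\medskip
\noindent\emph{Case 1: $K$ splits into two nonempty parts, neither splitting a member of $\W$, such that either no edge joins them, or one edge joins them and one part has no terminal.}

If one part has no terminal, apply induction to both and use Observation \ref{build}(i). Otherwise each part has one terminal and no edge joins them. Clean waterings of the two parts can then be negated independently, which gives (A).

\medskip
\noindent\emph{Case 2: $\W=\{W\}$ and $W=V(K)$.}

Here $T$ is empty or is the pair of outlets. Let $L$ be the least initial part of $W$. If $L=W$, then the outlets form the only section, and the result for $(K,T,\emptyset)$ suffices. So let $S=W\setminus L$ be nonempty, with inlets $g,g'$. A cell that meets both $L$ and $S$ contains $L$ by Lemma \ref{channels}(ii), and so has a free half-edge. We need only consider cells inside $L$ or $S$.

Apply induction to $(L,\{g,g'\},\emptyset)$. If (A) holds, apply induction to $(S,T,\{S\})$ and extend each resulting flow over $L$. Since $g$ and $g'$ are even, we are done by Lemma \ref{channels}(i).

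Suppose (B) holds. Apply Lemma \ref{route} to $S$ with $e_1=g$, obtaining $P$ and $\W'$. Let $L'$ be the least initial part of $S$. We first choose flows in $K'=S\setminus V(P)$.
\begin{itemize}
\item If $L'=S$, take a clean watering of $(K',\emptyset,\W')$. Some outlet of $W$ has an end on $P$. So, negating the watering if necessary, we can give the two outlets any nonzero residues, keeping both even.
\item If $L'\ne S$, then $W'=S\setminus L'$ belongs to $\W'$, has the same outlets as $W$, and is joined to the rest of $K'$ by at most one edge. Apply induction to $(W',T,\{W'\})$. Combine each resulting flow with a watering of the rest of $K'$ that is clean with respect to $\W'\setminus\{W'\}$.
\end{itemize}
Now make $P^+$ odd, give $g$ residue 0, and extend along $P$ by Observation \ref{build}(ii). Then extend over $L$ by (B). The flow in $L$ is clean, as we marked no channel there.

The sections at $L$ and $L'$ are not light, and neither is any inner section of $W'$. A cell inside $S$ that avoids $P$ is a cell of $K'$. By Lemma \ref{route}(ii), a cell inside $S$ that meets $P$ could have a light cut only if this cut contained the outlets of $W'$ and the key $z(W')=g$. But $g$ is not light. This completes Case 2.

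\medskip
From now on, contracting the members of $\W$ in $K^T$ gives a 2-edge-connected graph, so all their inlets are free half-edges. Apply induction to each $W\in\W$, with its outlets as terminals and with the family $\{W\}$. We say that $W$ has type (A) or (B) accordingly.

\medskip
\noindent\emph{Case 3: Some $W\in\W$ has type (A).}

If no terminal is an outlet of $W$, apply induction to $(K-W,T,\W\setminus\{W\})$ and extend each flow over $W$. Otherwise exactly one terminal is an outlet. Take a clean watering of $(K-W,\emptyset,\W\setminus\{W\})$, negate it if necessary to obtain the desired residue on the other terminal, and extend over $W$. This gives (A). In both situations $(*)$ takes care of the cells meeting $W$.

\medskip
\noindent\emph{Case 4: Every member of $\W$ has type (B).}

Consider the cells that have no free half-edge and meet no member of $\W$. The maximal ones are disjoint. Contract them and the members of $\W$ in $K^T$. If $\W\ne\emptyset$, let $C$ be a cycle of the resulting graph through a member of $\W$. Otherwise let $C$ be a cycle given by Lemma \ref{usable}.

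Replace each contracted cell on $C$ by the path from Lemma \ref{route}, taking its two edges on $C$ as inlets. We continue to call the cycle $C$. Call the channels supplied by that lemma \emph{new}, and the members of $\W$ \emph{old}. Obtain $K'$ from $K$ by deleting the vertices and old channels on $C$. Let $\W'$ consist of the new channels and the remaining old ones. By Lemma \ref{route}(i), $(K',\emptyset,\W')$ is a marked network, and so is $(K',T,\W')$ if both terminals lie in $K'$.

A flow in $K'$ can be extended to $K$ as follows. Make $E(C)$ odd. Make the remaining unassigned edges and half-edges at uncontracted vertices of $C$ even, with any nonzero residues. Now \emph{open} $C$, either at an edge, which receives residue 0, or at $t$, in which case the two terminals receive any prescribed residues. If $C$ contains no old channel, finish by Observation \ref{build}(ii). Otherwise proceed along $C$. Whenever we reach an old channel other than the last, use (B) to leave it with residue 0. Work backwards from the far end to the last channel, and fill in that channel by (B).

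In this extension only the last old channel on $C$ can have light outlets. If we open $C$ at the edge leaving that channel, then none does. We call this the \emph{standard} extension; when $C$ has no old channel, it is opened at any edge. The odd edges added do not depend on the residues or on where $C$ is opened.

Suppose the flow in $K'$ is almost clean, and let $X$ be a cell whose cut is light after extension. Then $X$ has no free half-edge, is not contained in $K'$, and by $(*)$ meets no old channel. So it lies in one of the cells we routed $C$ through, and meets the path there. By Lemma \ref{route}(ii):
\begin{itemize}
\item[$(**)$] The flow in $K'$ has a new exceptional channel $W$, and $z(W)\in\delta(X)$.
\end{itemize}

We can now finish. If $T=\emptyset$, take the standard extension of a clean watering of $K'$. If $t\in V(C)$, take a clean watering of $K'$ and open $C$ at $t$; this gives (B). If $t\notin V(C)$ but a terminal has its end on $C$, then that terminal can be given either nonzero residue. The standard extensions of a clean watering of $K'$ and of its negative then give (A).

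Finally, suppose both terminals lie in $K'$. Apply induction to $(K',T,\W')$ and consider any of the resulting flows. If it has no new exceptional channel, use the standard extension. If it has a new exceptional channel $W$, open $C$ at $z(W)$. Then $z(W)$ is not light, so by $(**)$ no cell has a light cut. Moreover, the last old channel on $C$ is the only member of $\W$ that can have a light section. So whichever of (A) and (B) holds for $K'$ also holds for $K$.
\end{proof}

\section{Choosing the parity}\label{s:parity}

Lemma \ref{clean} makes no use of the signs and gives no control over the parity. In this section we gain that control in the presence of an unbalanced theta. The extremal choice in the first lemma is taken from \cite[Lemma 13]{DNS}.

\begin{lemma}\label{twopaths}
Let $H$ be a 2-connected unbalanced network with half-edges $f_1,f_2$ at distinct vertices. Then $H$ has flows of both parities in which the odd half-edges are exactly $f_1$ and $f_2$.
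\end{lemma}

\begin{proof}
Choose a negative cycle $D$ and disjoint paths $Q_1,Q_2$, where $Q_i$ starts at the end of $f_i$ and meets $D$ only in its last vertex $x_i$. Do this so that the total length of the paths is maximum. Delete all vertices of $Q_1\cup Q_2$ except $x_1,x_2$ to obtain $H'$, and let $B$ be the block of $H'$ containing $D$. Every negative cycle of $B$ contains $x_1$, since otherwise two disjoint paths in $B$ from $\{x_1,x_2\}$ to that cycle would lengthen $Q_1\cup Q_2$.

The two $x_1x_2$-paths of $D$ complete $Q_1\cup Q_2$ to paths $P_1,P_2$ of opposite signs. For each $i$, the negative cycles of $H-V(P_i)$ are exactly those in the blocks of $H'$ other than $B$. Fix a maximal family of disjoint such cycles, with $k$ members. Deleting them from $H-V(P_i)$ leaves a balanced network. This has a watering by Lemma \ref{clean}, necessarily of even parity. By Observation \ref{build}(iii), $H-V(P_i)$ has a watering of parity $k$. Extend it along $P_i$ by Observation \ref{build}(ii). The two resulting flows have different parities.
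\end{proof}

We also use a structural lemma of DeVos, Nurse and \v S\'amal. A \emph{fish} is an unbalanced graph formed from a balanced theta with paths of lengths two, two and three, by joining the two interior vertices of the longest path by a new path of odd length at least three. The lemma is proved in \cite{DNS} for \emph{well-behaved} graphs, a class that contains every network.

\begin{lemma}[{\cite[Lemma 20]{DNS}}]\label{fragile}
Let $K$ be a 2-connected network containing an unbalanced theta. Suppose that $K-V(C)$ has no unbalanced theta for every positive removable cycle $C$. Then either $K$ is a fish, or it has a positive removable cycle $C_0$ and a negative cycle $C_1$ such that $K-V(C_0)$ and $K-V(C_1)$ have no unbalanced theta and have the same negative cycles of even length.
\end{lemma}

\begin{lemma}\label{anyparity}
A network containing an unbalanced theta has waterings of both parities.
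\end{lemma}

\begin{proof}
Let $K$ be a smallest counterexample. Every network has a watering by Lemma \ref{clean}, so Observation \ref{build} shows that $K$ satisfies the hypotheses of Lemma \ref{fragile}.

A negative cycle has a watering of odd parity. If its length is odd, it also has a watering with no odd edge: switch so that every edge is negative, and let every outflow have residue 1. In a network with no unbalanced theta, each unbalanced block is a cycle. By Observation \ref{build}(i), such a network has a watering whose parity is the number of its negative cycles of even length. So if $C_0$ and $C_1$ exist, then $K-V(C_0)$ and $K-V(C_1)$ have waterings of equal parity, and these extend to waterings of $K$ of different parities.

Thus $K$ is a fish. Switch so that its defining theta is all-positive, and let $a,b$ be the middle vertices of the paths of length two. The 4-cycle through $a$ and $b$ is removable and leaves a negative cycle, which gives odd parity. For even parity, let the odd edges be those of the 5-cycle of the theta that contains $a$. Deleting this cycle leaves a path and the isolated vertex $b$; water both. The half-edge at $a$ and the pair of edges from $b$ each contribute a residue $\pm1$ of our choice to the total outflow from the cycle. So this total can be made zero, and the watering extends.
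\end{proof}

\begin{lemma}\label{parity}
Let $K$ be a network containing an unbalanced theta. For each parity, $K$ has a watering of that parity in which there are no four disjoint unbalanced cells with light cuts.
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$. If $K$ splits into two parts joined by at most one edge, apply induction to a part containing an unbalanced theta and Lemma \ref{clean} to the other. So assume $K$ is 2-connected.

Call an unbalanced cell a \emph{hazard} if it has no half-edge of $K$. Only hazards are of concern, so by Lemma \ref{anyparity} we may assume there is one. The maximal hazards are disjoint; contract them to obtain $J$. By Lemma \ref{usable}, $J$ has a cycle $C$ through two vertices $a,b$ with half-edges.

\medskip
\noindent\emph{Step 1: We may assume that $C$ contains a contracted hazard.}

Suppose it does not. If $K-V(C)$ contains an unbalanced theta, apply induction to it and use Observation \ref{build}(iii); this suffices since every hazard lies in $K-V(C)$. Otherwise let $S$ be any contracted hazard. It lies on no cycle of $J-V(C)$, as that would give an unbalanced theta. Since $J$ is 2-edge-connected, there are then four paths from $S$ to $C$ that are disjoint except at $S$. None ends at $a$ or $b$, so two of them end in the interior of the same $ab$-path of $C$. Rerouting $C$ along these two gives a cycle through $a$, $b$ and $S$.

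\medskip
\noindent\emph{Step 2: Routing through a minimal hazard.}

Let $S$ be a contracted hazard on $C$, regarded as a channel whose inlets are its edges on $C$. Let $Y$ be its least unbalanced initial part, and let $M\subseteq Y$ be a minimal hazard. Obtain $J'$ from $K$ by contracting $M$ and the maximal members of the family of hazards disjoint from $M$. Outside $S$, the graphs $J$ and $J'$ agree. Every initial part of $S$ that contains a hazard contains $Y$, and hence $M$. So by Lemma \ref{reach} we can reroute $C$ inside $S$ to get a cycle of $J'$ through $a$, $b$ and $M$.

Apply Lemma \ref{route} to each contracted hazard on this cycle other than $M$. We obtain a path $R$ of $K-M$ through $a$ and $b$, whose ends are joined to $M$ by edges $f_1,f_2$. We also obtain a family $\W$ of channels in $U=K-M-V(R)$. Let $f_3,f_4$ be the other two edges of $\delta(M)$.

\medskip
\noindent\emph{Step 3: The network $M\cup U$ has flows of both parities whose odd half-edges are exactly $f_1,f_2$, and which are almost clean on $U$.}

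Let $\psi$ be a clean watering of $(U,\emptyset,\W)$. If $f_3$ and $f_4$ both have an end in $U$, then these ends are distinct by Observation \ref{cells}(ii), and we apply Lemma \ref{clean} to $(U,\{f_3,f_4\},\W)$. Suppose that (A) holds, or that at most one of $f_3,f_4$ has an end in $U$. Then any nonzero even values on $f_3,f_4$ can be matched by a clean watering of $U$ with a fixed set of odd edges. So Lemma \ref{twopaths}, applied to $M$, proves the claim.

Suppose (B) holds, and let $p$ be the common parity of the flows it supplies. Form $H$ from $M\cup U$ by replacing $U$ with a path $Q$ on two or three vertices. The ends of $Q$ are attached to $f_3$ and $f_4$, and each vertex of $Q$ has one half-edge in $H$. Choose the signs so that the number of negative edges of $Q$ is congruent to $p$ plus the parity of $\psi$. The network $Q$ has just two waterings, which are negatives of each other. Inserting a positive edge into $Q$ changes the ratio of their residues on $f_3$ and $f_4$. Choose the length of $Q$ so that this ratio is the same as in $\psi$.

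Adding vertices of $Q$ to a subset of $M$ never decreases $d$, and strictly increases it unless both $f_3$ and $f_4$ become internal. It follows that $H$ is a network. It is 2-connected and unbalanced, so Lemma \ref{twopaths} gives flows of both parities. In each of them the edges of $E(Q)\cup\{f_3,f_4\}$ are all even or all odd. If they are even, replace the flow in $Q$ by $\psi$ or $-\psi$. If they are odd, replace it by a flow from (B). Either way the parity changes by that of $\psi$, which proves the claim.

\medskip
Extend the two flows of Step 3 along $R$ by Observation \ref{build}(ii), using the half-edges at $a$ and $b$. This gives waterings of $K$ of both parities. Fix one, and consider a family of disjoint hazards with light cuts.

A member that avoids $M$ is not contained in $U$, so it meets $R$ and lies in one of the hazards to which we applied Lemma \ref{route}. By part (ii) of that lemma it contains an initial part of the exceptional channel of $U$. There is therefore at most one such member. A member that meets $M$ is not a proper subset of $M$. Being 2-connected, it either equals $M$ or contains both ends of two of the four edges of $\delta(M)$. There are at most two such members, and so at most three in all.
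\end{proof}

\section{Forming an integer flow}\label{s:lift}

The next lemma is a version of Nurse's matching argument \cite{Nurse} in which we count the obstructions. A related lifting argument, with values up to 7, is used in \cite{EH}.

\begin{lemma}\label{lift}
Let $G$ be a 3-edge-connected cubic signed graph with a nowhere-zero $\Z_6$-flow of even parity. If $G$ has no nowhere-zero 6-flow, then it has six disjoint unbalanced sets $X$, each satisfying either $d(X)=3$, or $d(X)=4$ with $\delta(X)$ light.
\end{lemma}

\begin{proof}
For each edge-end $h$, let $w(h)\in\{1,\dots,5\}$ represent its outflow. The sum of $w$ at a vertex is 6 or 12. Switching at the vertex replaces each $w(h)$ there by $6-w(h)$, so we may assume the sum is always 6. The two ends of a negative edge have equal weights, and the weights at the ends of a positive edge sum to 6.

Form $G^*$ by subdividing each positive edge once. Each edge of $G^*$ inherits a weight, and the weights at every vertex of $G^*$ sum to 6. The total weight is $3|V(G^*)|$, and it is congruent modulo 2 to the number of negative odd edges. So $|V(G^*)|$ is even.

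If $G^*$ has a perfect matching, subtract 6 from the weight of each of its edges. The new weights lie in $\{\pm1,\dots,\pm5\}$ and sum to zero at each vertex of $G^*$, so they are the outflows of a nowhere-zero 6-flow of $G$. Hence there is no perfect matching. By Tutte's theorem \cite{Tutte47} and parity, there is a set $B$ such that $G^*-B$ has at least $|B|+2$ components of odd order.

Let $Q$ be such a component, and let $c(Q)$ be the total weight of the edges leaving it. Then $c(Q)$ is even. If $Q$ is bipartite, its two colour classes differ in size, so $c(Q)\ge6$. Otherwise $Q$ has a cycle of odd length, which corresponds to a negative cycle of $G$. So $X=V(Q)\cap V(G)$ is unbalanced. Also $X\ne V(G)$, since $G^*-B$ is disconnected. Each edge of $\delta(X)$ accounts for a different edge of $G^*$ leaving $Q$, whose weight agrees with its value up to sign modulo 6. Thus $c(Q)\ge d(X)\ge3$, and so $c(Q)\ge4$. If $c(Q)=4$, then $X$ has the form stated in the lemma.

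If at most five of these components have $c(Q)=4$, then
\[
6|B|\ \ge\ \sum_Q c(Q)\ \ge\ 6(|B|+2)-10,
\]
which is impossible.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The last ingredient is a theorem of DeVos, Li, Lu, Luo, Zhang and Zhang, stated here with $\Z_2\times\Z_3$ identified with $\Z_6$.

\begin{theorem}[{\cite[Theorem 1.3]{DLLLZZ}}]\label{balanced}
Every flow-admissible signed graph has a nowhere-zero $\Z_6$-flow of even parity.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem is false, and let $G$ be a cubic counterexample given by Lemma \ref{cubic}. By Theorem \ref{balanced} and Lemma \ref{lift}, $G$ has six disjoint unbalanced sets, each with at most four edges in its cut. So $G$ does not satisfy (b), and therefore it satisfies \eqref{c4}. In particular $G$ is simple, and every set of vertices that omits at least two vertices induces a network.

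Each of the six sets has exactly four edges in its cut. Inside one of them choose a minimal unbalanced set $S$ with $d(S)=4$. Let $N$ be a negative cycle in $S$, and let $K$ be the network $G-V(N)$. The set $V(G)\setminus S$ is a cell of $K$ containing two disjoint negative cycles. It is 2-connected, so it contains an unbalanced theta.

By Lemma \ref{parity}, $K$ has a watering of odd parity in which no four disjoint unbalanced cells have light cuts. Extend it over the negative cycle $N$ as in Observation \ref{build}(iii). This gives a nowhere-zero $\Z_6$-flow of $G$ of even parity.

Apply Lemma \ref{lift} to this flow. By \eqref{c4}, each of the six resulting sets has a light cut of size four, and so is 2-connected by Observation \ref{cells}(i). At most three of them lie in $K$. Each of the others meets $S$ and is not a proper subset of $S$. So it either equals $S$ or contains both ends of two of the four edges of $\delta(S)$, and there are at most two such sets. This accounts for at most five of the six sets, a contradiction.
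\end{proof}

\end{document}
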